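\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title[Masses of planar choreographies]{Planar choreographies of six or seven bodies have equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chenciner asked whether the masses in a planar choreography of the Newtonian $n$-body problem must be equal, and proved that they are for $n\le 5$. We settle the cases $n=6$ and $n=7$. For $n=8$ we prove that $m_j=m_{j+2}$ for all $j$, and for every prime $n\ge 5$ we prove that at most $(n-5)/2$ non-trivial Fourier coefficients of the sequence of masses are non-zero.
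\end{abstract}

\maketitle

\section{Introduction}

A \emph{choreography} is a periodic solution of the $n$-body problem in which all the bodies travel along one closed curve, separated by equal time shifts. The rotating regular polygon is the classical example. The figure eight of Chenciner and Montgomery \cite{CM} was followed by a great variety of others, found numerically \cite{CGMS} or constructed by variational methods \cite{Yu}. In all of them the masses are equal, although the definition does not ask for this.

The question:

\smallskip
\noindent \emph{is there a planar choreography whose masses are not all equal?}
\smallskip

\noindent was raised by Chenciner \cite{Ch1}. He observed that such a motion would solve Newton's equations for two different systems of masses having the same total mass and the same centre of mass. Solutions with this property are called \emph{really perverse}. They do exist in the plane when the number of bodies is large \cite{Ch2}, so one cannot answer the question by excluding them altogether. Chenciner proved in \cite{Ch1} that the answer is negative for $n\le 5$, and Celli \cite{Ce} obtained the same answer for every $n$ when the Newtonian potential is replaced by the logarithmic one. For the Newtonian potential we know of no value $n\ge 6$ for which the question has been decided.

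The difference of the two systems of masses is a system of charges of both signs which is in equilibrium at every instant. For six bodies the critical case consists of three positive and three negative unit charges with the same centroid. We do not decide whether such equilibria exist. We prove instead that they cannot change their shape, and this suffices because a choreography of constant shape is a regular polygon.

If the shape moved, there would be a complex algebraic curve of equilibria, and some complexified distances would vanish at its ends. We study these ends in the isotropic coordinates used by Albouy and Kaloshin \cite{AK} for central configurations. We borrow the leading-order balance of forces, and the idea of recording the dominant pairs in a bipartite graph, from the proof of generic finiteness by K.~Liu and Y.~Liu \cite{LL}. Their argument concludes by giving the masses very different valuations, whereas our charges are prescribed and may all be $\pm1$. We conclude in two other ways. For six bodies we build a rational function on the curve which has a zero and no pole. For a prime number of bodies we show that a certain cross-ratio has a non-real Galois conjugate, although it lies in a totally real field.

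We thus answer Chenciner's question for $n=6$ and $n=7$, and we restrict the possible masses for $n=8$ and for all primes $n$. The statements are Theorem \ref{t:main} and Theorem \ref{t:prime}. We do not settle the question for any $n\ge 8$.

\section{Null masses of a choreography}\label{s:null}

We identify the plane with $\bC$. For any vector $x$ we write $x_{ij}:=x_i-x_j$.

\begin{definition}[Choreography]
A \emph{planar choreography} with masses $m_j>0$, $j\in\bZ/n$, is a map $q\colon\bR\to\bC$ of period $n$ such that the points $q_j(t):=q(t+j)$ are pairwise distinct for every $t$ and satisfy
\begin{equation}\label{eq:newton}
\ddot q_i=-\sum_{j\ne i}m_j\frac{q_{ij}}{|q_{ij}|^3}.
\end{equation}
\end{definition}

\begin{definition}[Null masses]
Let $\cN$ be the vector space of all $\delta\in\bC^{\bZ/n}$ such that, for all $t$ and all $i$,
\begin{equation}\label{eq:null}
\sum_j\delta_j=\sum_j\delta_jq_j=\sum_j\delta_j\overline{q_j}=0,\qquad
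\sum_{j\ne i}\delta_j\frac{q_{ij}}{|q_{ij}|^3}=\sum_{j\ne i}\delta_j\frac{\overline{q_{ij}}}{|q_{ij}|^3}=0 .
\end{equation}
\end{definition}

Let $\zeta:=\exp(2\pi\sqrt{-1}/n)$ and $e_s:=(\zeta^{sj})_{j\in\bZ/n}$. The \emph{spectrum} of the masses is the set
\[
\Sigma(m):=\Bigl\{s\in\bZ/n \ \Big|\ s\ne0,\ \sum_jm_j\zeta^{-sj}\ne0\Bigr\}.
\]
It is invariant under $s\mapsto -s$, and it is empty if and only if the masses are equal. The following reduction is due to Chenciner \cite{Ch1}.

\begin{lemma}\label{l:spectrum}
The space $\cN$ is invariant under the cyclic shift of the indices, and it contains $e_s$ for every $s\in\Sigma(m)$.
\end{lemma}

\begin{proof}
Since $q_j(t+1)=q_{j+1}(t)$, replacing $t$ by $t+1$ proves the invariance of $\cN$. It also shows that \eqref{eq:newton} holds for each cyclic shift of $m$, hence for the average $m'$ of these shifts. The centre of mass of $m$ is an affine periodic function of $t$. It is therefore constant, equal to the time average of $q$, and the same holds for $m'$. Thus $m-m'\in\cN$. The $e_s$ are eigenvectors of the shift with distinct eigenvalues, so $\cN$ contains each $e_s$ which occurs in $m-m'$.
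\end{proof}

By the \emph{shape} of a labelled configuration we mean its class modulo the maps $x\mapsto ax+b$, with $a\in\bC^*$ and $b\in\bC$. We use the theorem of Perko and Walter \cite{PW} and of Elmabsout \cite{El}: \emph{if $n\ge4$ positive masses at the vertices of a regular $n$-gon form a central configuration, then they are equal.}

\begin{lemma}\label{l:constant}
If a planar choreography of $n\ge4$ bodies has constant shape, then its masses are equal.
\end{lemma}

\begin{proof}
With the centre of mass at the origin we have $q_j(t)=\xi(t)a_j$, where $a_j:=q_j(0)$. Hence $a_{j+1}=\xi(1)a_j$. The $a_j$ are distinct, so $\xi(1)$ is a primitive $n$-th root of unity and the $a_j$ form a regular polygon. At $t=0$, equation \eqref{eq:newton} reads
\[
\ddot\xi(0)\,a_i=-\sum_{j\ne i}m_j\frac{a_{ij}}{|a_{ij}|^3}.
\]
Multiplying by $m_i\overline{a_i}$ and summing shows that $\ddot\xi(0)$ is real and negative. The polygon is thus a central configuration, and the quoted theorem applies.
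\end{proof}

The simplest null masses are excluded by a real inequality.

\begin{lemma}\label{l:four}
No vector of $\cN$ has exactly four non-zero entries, equal to $1,1,-1,-1$.
\end{lemma}

\begin{proof}
Fix a time. By \eqref{eq:null} the two positive bodies and the two negative bodies have the same midpoint, so we may assume that one pair is at $\pm a$ and the other at $\pm b$, with $|b|\le|a|$ and $b\ne\pm a$. The equation of the body at $a$ is
\[
\frac{2a}{|2a|^3}=\frac{a-b}{|a-b|^3}+\frac{a+b}{|a+b|^3}.
\]
Take the Euclidean scalar product with $a$. The two numbers $\langle a,a\pm b\rangle$ are positive, their sum is $2|a|^2$, and $|a\pm b|<|2a|$. So the right hand side is strictly larger than the left hand side.
\end{proof}

\section{Ends of a curve of equilibria}\label{s:ends}

In this section the bodies are labelled $1,\dots,n$ and the cyclic order plays no role. We fix a linear subspace $V\subset\{\delta\in\bC^n\mid\sum_j\delta_j=0\}$ on which no coordinate vanishes identically.

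\subsection{Complex equilibria}

We consider triples $(z,w,r)$, where $z,w\in\bC^n$ and, for $i\ne j$,
\[
r_{ij}=r_{ji}\ne0,\qquad r_{ij}^2=z_{ij}w_{ij}.
\]
To such a triple we attach the antisymmetric matrices $X$ and $Y$ with off-diagonal entries
\[
X_{ij}:=\frac{w_{ij}}{r_{ij}^3}=\frac1{r_{ij}z_{ij}},\qquad
Y_{ij}:=\frac{z_{ij}}{r_{ij}^3}=\frac1{r_{ij}w_{ij}} .
\]
They satisfy
\begin{equation}\label{eq:powers}
X_{ij}^{-2}=z_{ij}^3w_{ij},\qquad Y_{ij}^{-2}=z_{ij}w_{ij}^3,\qquad Y_{ij}^2X_{ij}^{-6}=z_{ij}^8 .
\end{equation}

\begin{definition}\label{d:rigid}
Let $\cE(V)$ be the affine variety of the triples with $z_1=w_1=0$ and $z_2=w_2=1$ such that
\begin{equation}\label{eq:equil}
\sum_j\delta_jz_j=\sum_j\delta_jw_j=0,\qquad X\delta=Y\delta=0\qquad\mbox{for all }\delta\in V.
\end{equation}
We say that $V$ is \emph{rigid} if $z$ takes finitely many values on $\cE(V)$.
\end{definition}

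A planar configuration satisfying \eqref{eq:null} for all $\delta\in V$ defines a point of $\cE(V)$, namely $z_j=q_{j1}/q_{21}$, $w_j=\overline{z_j}$, and $r_{ij}$ the modulus of $z_{ij}$. Consequently, \emph{if $V$ is rigid, then every continuous motion satisfying \eqref{eq:null} for all $\delta\in V$ has constant shape.}

Suppose that $V$ is not rigid. Then $z$ is non-constant on some irreducible component of $\cE(V)$, hence on some irreducible curve in it. Let $C$ be the smooth projective model of this curve. At a point $p\in C$ we embed $\bC(C)$ in the field $K$ of Puiseux series in a local parameter. For $f\in K$ we put $\|f\|:=\exp(-\ord_pf)$, and if $\|f\|\le1$ we denote by $\res f\in\bC$ the constant term of $f$.

The equations \eqref{eq:equil} are invariant under $(z,w,r)\mapsto(\lambda^2z,\mu^2w,\lambda\mu r)$ with $\lambda,\mu\in K^*$. Whenever we work at $p$, we use this to arrange that
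\begin{equation}\label{eq:normal}
\max_{i,j}\|z_{ij}\|=\max_{i,j}\|w_{ij}\|=1 .
\end{equation}
Let $\rho:=\min_{i\ne j}\|r_{ij}\|$. We call $p$ an \emph{end} if $\rho<1$. At any other point all the $\|z_{ij}\|$ and $\|w_{ij}\|$ are equal to $1$. Some function $z_j=z_{j1}/z_{21}$ is non-constant on $C$, so it has a zero. Therefore:
\begin{equation}\label{eq:exists}
\mbox{there is an end at which $\|z_{ij}\|<1$ for some $i\ne j$.}
\end{equation}

\subsection{Clusters and blocks}

Let us fix an end. The \emph{$z$-cluster} spanned by two distinct bodies $i,j$ is the set $\{k\mid\|z_{ik}\|\le\|z_{ij}\|\}$. By the ultrametric inequality its diameter is $\|z_{ij}\|$, and two distinct $z$-clusters of the same diameter are disjoint. A cluster is \emph{proper} if its diameter is less than $1$ or, equivalently, if it does not contain all the bodies. The \emph{$w$-clusters} are defined in the same way, and all the statements below are symmetric in $z$ and $w$.

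\begin{lemma}\label{l:dipole}
Let $A$ be a proper $z$-cluster and let $i\in A$. The vector $v:=(\res z_{ji})_j$ is non-zero, it vanishes on $A$, and $\sum_j\delta_jv_j=0$ for all $\delta\in V$.
\end{lemma}

\begin{proof}
It is non-zero by \eqref{eq:normal}, and it vanishes on $A$ because $A$ is proper. The last claim is the constant term of the equation $\sum_j\delta_jz_{ji}=0$.
\end{proof}

\begin{definition}[Blocks]
A pair $\{i,j\}$ is \emph{closest} if $\|r_{ij}\|=\rho$. If a closest pair spans the $z$-cluster $A$ and the $w$-cluster $B$, we call $I:=A\cap B$ a \emph{block}. Let $\cG$ be the bipartite graph whose vertices are these $z$-clusters on one side and these $w$-clusters on the other side, and whose edges are the blocks, with $I$ joining $A$ to $B$.
\end{definition}

For distinct $k,l\in I$ we have $\|z_{kl}\|\le\|z_{ij}\|$ and $\|w_{kl}\|\le\|w_{ij}\|$, and both are equalities by the minimality of $\rho$. Thus any two bodies of a block form a closest pair which spans $A$ and $B$.

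The diameters of adjacent vertices have product $\rho^2<1$, so at least one of the two is a proper cluster. It also follows that, within a connected component of $\cG$, all $z$-clusters have the same diameter, and so do all $w$-clusters. Hence \emph{the $z$-clusters of a component are pairwise disjoint, and so are its $w$-clusters and its blocks.}

Given a component, choose $\lambda,\mu\in K^*$ such that $\|\lambda^2\|$ and $\|\mu^2\|$ are these two diameters. Then $\|\lambda\mu\|=\rho$. For distinct $i,j$ in one of its blocks, set
\[
z^0_{ij}:=\res(z_{ij}/\lambda^2),\qquad w^0_{ij}:=\res(w_{ij}/\mu^2),\qquad r^0_{ij}:=\res\bigl(r_{ij}/(\lambda\mu)\bigr).
\]
These non-zero numbers define, up to translation, a complex triple indexed by the block. We call it the \emph{leading triple} of the block, and we denote its matrices by $X^0$ and $Y^0$.

The next lemma is the form that we need of the balance in \cite[Lemma 2]{LL}.

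\begin{lemma}\label{l:balance}
Let the $z$-cluster $A$ be a vertex of $\cG$.
\begin{enumerate}
\item[(a)] For $\delta\in V$, the number of closest pairs $\{i,j\}$ which span $A$ and satisfy $\delta_i\delta_j\ne0$ is different from $1$.
\item[(b)] If $I$ is the only block at $A$, then $X^0(\delta_{|I})=0$ for all $\delta\in V$.
\end{enumerate}
The same holds for $w$-clusters, with $Y^0$ in place of $X^0$.
\end{lemma}

\begin{proof}
Let $a$ be the diameter of $A$, and let $P\subset A$ be a class of the equivalence relation $\|z_{ij}\|<a$. Multiply the $i$-th equation of $X\delta=0$ by $\delta_i$ and sum over $i\in P$. By antisymmetry we get
\[
\sum_{i\in P}\sum_{j\notin P}\delta_i\delta_jX_{ij}=0 .
\]
In this sum $\|z_{ij}\|\ge a$, so that $\|X_{ij}\|\le 1/(\rho a)$. Equality holds precisely when $\{i,j\}$ is a closest pair spanning $A$, a relation which we write as $j\sim i$. Note that $i\in P$ and $j\sim i$ imply $j\notin P$. Multiplying by $\lambda^3\mu$ and taking constant terms, we obtain
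\begin{equation}\label{eq:balance}
\sum_{i\in P}\delta_i\sum_{j\sim i}\delta_jX^0_{ij}=0 .
\end{equation}
If there were exactly one pair $\{i,j\}$ as in (a), then the sum \eqref{eq:balance} for the class of $i$ would have exactly one non-zero term, which is absurd.

In case (b), each class contains at most one body of $I$. For $i\in I$, equation \eqref{eq:balance} then says that the product of the linear forms $\delta_i$ and $\sum_{j\in I}\delta_jX^0_{ij}$ vanishes on $V$. The first form is non-zero on $V$, so the second one is zero.
\end{proof}

\subsection{Isolated blocks}

A block $I$ is \emph{isolated} if it is the only edge of its component. By Lemma \ref{l:balance}(b), both $X^0$ and $Y^0$ then annihilate the space $V_I:=\{\delta_{|I}\mid\delta\in V\}\subset\bC^I$. We shall exclude certain isolated blocks by means of the following remark.

\begin{lemma}\label{l:three}
Let $\alpha,\beta,\gamma\in\bC^*$ and $a,b,c\in\bR^*$ satisfy $\alpha+\beta+\gamma=0$ and $a^2\alpha^4=b^2\beta^4=c^2\gamma^4$. Then the largest of $|a|^{-1/2}$, $|b|^{-1/2}$, $|c|^{-1/2}$ is the sum of the other two.
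\end{lemma}

\begin{proof}
After rescaling $(\alpha,\beta,\gamma)$ we may assume that $a^2\alpha^4=1$. Then each of $\alpha,\beta,\gamma$ is real or purely imaginary, and their moduli are the three numbers in the statement. Since their sum is zero, none of them is alone on its axis. So they all lie on the same axis, and the claim follows.
\end{proof}

\begin{proposition}\label{p:blocks}
There is no isolated block $I$ of either of the following kinds:
\begin{enumerate}
\item[(a)] $|I|=3$, and $V_I$ is spanned by a real vector $\delta$ with $\max|\delta_i|<4\min|\delta_i|$;
\item[(b)] $|I|\ge4$, $\dim V_I=|I|-2$, and $V_I$ is spanned by vectors with entries in a totally real number field $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $X^0$ and $Y^0$ induce non-zero alternating forms on the two-dimensional space $\bC^I/V_I$, so they are proportional. Since $X^0_{ij}/Y^0_{ij}=w^0_{ij}/z^0_{ij}$, there is a constant $\kappa\ne0$ such that $w^0_{ij}=\kappa z^0_{ij}$. By \eqref{eq:powers} we get
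\begin{equation}\label{eq:collinear}
(X^0_{ij})^2(z^0_{ij})^4=1/\kappa\qquad\mbox{for all distinct } i,j\in I .
\end{equation}
Let us relabel the bodies of $I$ as $1,2,3,\dots$

\smallskip\noindent
(a). The equation $X^0\delta=0$ gives $X^0_{23}/\delta_1=X^0_{31}/\delta_2=X^0_{12}/\delta_3$. So Lemma \ref{l:three} applies to $(z^0_{23},z^0_{31},z^0_{12})$ and $(\delta_1,\delta_2,\delta_3)$. The largest $|\delta_i|^{-1/2}$ is then at least twice the smallest, contrary to the hypothesis.

\smallskip\noindent
(b). The matrix $X^0$ is proportional to a matrix $Q$ of rank $2$ with entries in $F$. The non-zero numbers
\[
a:=Q_{12}Q_{34},\qquad b:=Q_{13}Q_{42},\qquad c:=Q_{14}Q_{23}
\]
satisfy $a+b+c=0$, because their sum is a Pfaffian of order $4$ of $Q$. The numbers $\alpha:=z^0_{12}z^0_{34}$, $\beta:=z^0_{13}z^0_{42}$, $\gamma:=z^0_{14}z^0_{23}$ also sum to zero, and \eqref{eq:collinear} gives $a^2\alpha^4=b^2\beta^4=c^2\gamma^4$.

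Up to a permutation, $a$ and $b$ have the same sign and $x:=a/b\in(0,1]$. Lemma \ref{l:three} yields
\[
x^{-1/2}=1+(1+x)^{-1/2}.
\]
With $u:=x^{-1/2}$ this implies $(u-1)^2(1+u^{-2})=1$, that is, $(u+u^{-1}-2)(u+u^{-1})=1$. Hence $u+u^{-1}=1+\sqrt2$, and
\[
x+x^{-1}=1+2\sqrt2 .
\]
Some Galois conjugate $x'$ of $x$ therefore satisfies $x'+1/x'=1-2\sqrt2\in(-2,2)$. So $x'$ is not real, which contradicts $x\in F$.
\end{proof}

\section{The masses of a choreography}\label{s:main}

\begin{theorem}\label{t:main}
In every planar choreography of $6$ or $7$ bodies the masses are equal. In every planar choreography of $8$ bodies one has $m_j=m_{j+2}$ for all $j\in\bZ/8$.
\end{theorem}

\begin{theorem}\label{t:prime}
Let $n\ge5$ be a prime. The masses of every planar choreography of $n$ bodies satisfy
\[
|\Sigma(m)|\le\frac{n-5}{2}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:prime}}

Let $k:=|\Sigma(m)|$ and suppose that the inequality fails. As $n$ is odd and $k$ is even, we have $k\ge2$ and
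\begin{equation}\label{eq:nk}
n\le 2k+3 .
\end{equation}
Let $V\subset\cN$ be the span of the $e_s$ with $s\in\Sigma(m)$. It is also spanned by the vectors $(\cos(2\pi sj/n))_j$ and $(\sin(2\pi sj/n))_j$, whose entries are totally real algebraic numbers.

Chebotarev's theorem states that, for $n$ prime, all the minors of the matrix $(\zeta^{sj})_{s,j\in\bZ/n}$ are non-zero, see \cite{Ta}. It has the following consequences:
\begin{enumerate}
\item[(i)] for any set of $k-1$ bodies, some $\delta\in V$ vanishes exactly on that set;
\item[(ii)] if $v\ne0$ and $\sum_j\delta_jv_j=0$ for all $\delta\in V$, then $v$ has at least $k+1$ non-zero entries.
\end{enumerate}

The masses are not all equal, so the shape is not constant by Lemma \ref{l:constant}. Thus $V$ is not rigid. We choose an end as in Section \ref{s:ends}, and a component of its graph $\cG$.

We claim that the union $J$ of the blocks at any vertex has at least $k+2$ elements. If not, pick two bodies $i,j$ in one of these blocks. By (i) there is a $\delta\in V$ which vanishes on $J\setminus\{i,j\}$ and has $\delta_i\delta_j\ne0$. This contradicts Lemma \ref{l:balance}(a), and the claim is proved.

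By \eqref{eq:nk} there are no two disjoint sets of $k+2$ bodies. Our component therefore has a single $z$-cluster and a single $w$-cluster, so it consists of an isolated block $I$ with $|I|\ge k+2$. One of the two clusters is proper. By Lemma \ref{l:dipole} and (ii), at least $k+1$ bodies lie outside it. Using \eqref{eq:nk} again, we get $|I|=k+2\ge4$. Chebotarev's theorem also gives $\dim V_I=k$. Such a block is excluded by Proposition \ref{p:blocks}(b). \qed

\subsection{Rigidity of six charges}

\begin{proposition}\label{p:six}
Let $\delta\in\bR^6$ satisfy
\[
\sum_j\delta_j=0,\qquad \delta_1+\delta_2=0,\qquad \max_j|\delta_j|<2\min_j|\delta_j| .
\]
Then the line $V=\bC\delta$ is rigid.
\end{proposition}

\begin{proof}
Suppose not, and let $C$ be a curve as in Section \ref{s:ends}. In the first two steps we describe an arbitrary end of $C$.

\smallskip\noindent
\emph{Step 1. There is an isolated block with four bodies.}

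Take a component of $\cG$. Its blocks are disjoint, so there are at most three of them. A simple bipartite graph with at most three edges has no cycle, so the component is a tree. By Lemma \ref{l:balance}(a), a block which ends at a leaf has at least three bodies.

Assume that the tree has more than one edge. Then it has two distinct edges ending at leaves, and hence it consists of two blocks of three bodies with a common vertex. By symmetry, let this vertex be a $w$-cluster. The two $z$-clusters are disjoint, so they coincide with the two blocks and they are proper. The vector $v$ of Lemma \ref{l:dipole} is then zero on one block and a non-zero constant on the other. So three entries of $\delta$ sum to zero, which contradicts $\max|\delta_j|<2\min|\delta_j|$.

The component thus consists of an isolated block $I$ with $|I|\ge3$. Since no $\delta_j$ is zero, the vector $v$ of Lemma \ref{l:dipole} always has at least two non-zero entries. A proper cluster therefore has at most four bodies, and so $|I|\le4$. By Proposition \ref{p:blocks}(a) we get $|I|=4$.

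\smallskip\noindent
\emph{Step 2. Let $k,l$ be the two bodies outside $I$. Then $\delta_k+\delta_l\ne0$, and $\|z_{ij}\|=\|w_{ij}\|=1$ for every pair $\{i,j\}$ not contained in $I$.}

This assertion is symmetric in $z$ and $w$, so we may assume that the $z$-cluster of $I$ is proper. It is then equal to $I$. Lemma \ref{l:dipole} gives $\delta_kv_k+\delta_lv_l=0$ with $v_k,v_l\ne0$. Hence, for all $j\in I$,
\begin{equation}\label{eq:ratio}
\|z_{kj}\|=\|z_{lj}\|=1,\qquad \res\frac{z_{kl}}{z_{kj}}=1-\frac{v_l}{v_k}=1+\frac{\delta_k}{\delta_l}.
\end{equation}
If the $w$-cluster of $I$ is proper too, the same argument gives $\|w_{kj}\|=1$ for all $j\in I$. If it is not proper, then $\|w_{ij}\|=1$ for all distinct $i,j\in I$. In both cases at most one $j\in I$ has $\|r_{kj}\|<1$.

Now consider the $k$-th equations of $X\delta=0$ and $Y\delta=0$. For $i\ne k$, the numbers $\|X_{ki}\|$ and $\|Y_{ki}\|$ are both equal to $1$ if $\|r_{ki}\|=1$, and both greater than $1$ otherwise. Suppose that the second case occurs. A single large term cannot cancel, so it occurs for exactly two indices, namely $l$ and one $j\in I$, and the leading terms cancel in both equations:
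\[
\res\frac{X_{kj}}{X_{kl}}=\res\frac{Y_{kj}}{Y_{kl}}=-\frac{\delta_l}{\delta_k}.
\]
Put $\tau:=\delta_k/\delta_l$. The last identity of \eqref{eq:powers} gives $\res(z_{kj}/z_{kl})^8=\tau^{4}$. Together with \eqref{eq:ratio} this yields
\begin{equation}\label{eq:tau}
|\tau|\,(1+\tau)^2=1 .
\end{equation}
By hypothesis $1/2<|\tau|<2$, so \eqref{eq:tau} forces $\tau<-1$. Indeed, its left hand side exceeds $9/8$ for $\tau>1/2$, and it is less than $1$ for $-1\le\tau<0$. But we also have $\|r_{lk}\|<1$, so the same reasoning applies with $k$ and $l$ exchanged, and it gives $1/\tau<-1$. This is a contradiction.

Therefore $\|r_{ki}\|=1$ for all $i\ne k$, and likewise for $l$. In particular $\|z_{kl}\|=1$, and \eqref{eq:ratio} shows that $\delta_k+\delta_l\ne0$.

\smallskip\noindent
\emph{Step 3. A function without poles.}

The expression
\[
h:=z_{12}^{-18}\ \prod_{j=3}^6(z_{1j}z_{2j})^{6}\prod_{3\le i<j\le6}z_{ij}^{-5}
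\]
is homogeneous of degree $-18+48-30=0$. It defines a non-zero rational function on $C$ which is not affected by the normalization \eqref{eq:normal}. At a point which is not an end we have $\|h\|=1$.

At an end, let $a\le1$ be the common value of $\|z_{ij}\|$ on the pairs of $I$. By Step 2 we have $\|z_{ij}\|=1$ on all the other pairs, and $\{k,l\}\ne\{1,2\}$. If $I$ contains both $1$ and $2$, then $\|h\|=a^{-18+24-5}=a$. If it contains exactly one of them, then $\|h\|=a^{18-15}=a^3$.

Thus $h$ has no pole on the projective curve $C$. By \eqref{eq:exists} there is an end with $a<1$, and $h$ vanishes there. This is impossible for a non-zero rational function.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $n=7$, Theorem \ref{t:prime} gives $|\Sigma(m)|\le1$. Since this number is even, the spectrum is empty and the masses are equal.

For $n=6$ and $n=8$ we use that, by Lemma \ref{l:spectrum}, the space $\cN$ contains the vector $\sigma_s:=(\sin(2\pi sj/n))_j$ for each $s\in\Sigma(m)$.

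Let $n=6$. For $s=\pm1,\pm2$, the vector $\sigma_s$ is proportional to $(0,1,1,0,-1,-1)$ or to $(0,1,-1,0,1,-1)$, so $s\notin\Sigma(m)$ by Lemma \ref{l:four}. Suppose that $3\in\Sigma(m)$. Then $\cN$ contains $e_3=(1,-1,1,-1,1,-1)$, and the shape is constant by Proposition \ref{p:six}. By Lemma \ref{l:constant} the masses are equal, which contradicts $3\in\Sigma(m)$. Hence $\Sigma(m)=\emptyset$.

Let $n=8$. Lemma \ref{l:four} excludes $s=\pm2$. Suppose that $\Sigma(m)$ contains an odd $s$. The vector $\sigma_s$ vanishes exactly at $j=0,4$, its other entries have modulus $1$ or $1/\sqrt2$, and its entries at $j$ and $j+4$ are opposite. Proposition \ref{p:six}, applied to the six bodies other than $0$ and $4$, shows that they keep a constant shape. After a time shift, the same is true of the six bodies other than $1$ and $5$. These two sets have four bodies in common and cover all eight, so the whole shape is constant. Lemma \ref{l:constant} gives a contradiction again. Hence $\Sigma(m)\subset\{4\}$, which means that $m_j=m_{j+2}$. \qed

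\section{Examples}

\subsection{Example}
For $n=11$, Theorem \ref{t:prime} gives $|\Sigma(m)|\le3$, hence $|\Sigma(m)|\le2$. The masses of a planar choreography of eleven bodies are therefore of the form
\[
m_j=A+B\cos(2\pi sj/11+\varphi)
\]
for a single integer $s$ and real constants $A,B,\varphi$.

\subsection{Example}
Let $n=9$ and suppose that $3\in\Sigma(m)$. Then $\cN$ contains the vector $(0,1,-1,0,1,-1,0,1,-1)$. By Proposition \ref{p:six}, the six bodies of its support keep a constant shape, and so do the six bodies of the shifted support. These two sets have three bodies in common and cover all nine, which contradicts Lemma \ref{l:constant}. So every planar choreography of nine bodies satisfies
\[
m_0+m_3+m_6=m_1+m_4+m_7=m_2+m_5+m_8 .
\]

\subsection{Example}
The hypothesis on the field in Proposition \ref{p:blocks}(b) is essential to its proof. Let $\omega$ be a primitive cube root of unity, and take $z=w=(0,1,\omega,\omega^2)$. Put $r_{13}=-z_{13}$, and $r_{ij}=z_{ij}$ for all the other pairs $i<j$. The products $\alpha=z_{12}z_{34}$, $\beta=z_{13}z_{42}$, $\gamma=z_{14}z_{23}$ are proportional to $\omega,1,\omega^2$. The Pfaffian of $X=Y$ equals $\alpha^{-2}+\beta^{-2}+\gamma^{-2}=0$. So these four complex points are in equilibrium for a two-dimensional space of charges.

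\end{document}
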